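\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{{\mathcal F}}
\newcommand{\aaa}{{\mathcal A}}
\newcommand{\G}{{\mathcal G}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cla}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}{Conjecture}
\newtheorem*{prb}{Problem}

\title[A short proof of the Frankl--Kupavskii theorem]{A short proof of the Frankl--Kupavskii theorem on families with bounded unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family $\ff\subset\binom{[n]}{k}$ is $U(s+1,q)$ if no $s+1$ of its members cover more than $q$ points. Frankl and Kupavskii determined the largest size of such a family when $n$ is at least an explicit linear function of $k$. Their theorem contains Frankl's bound for the Erd\H os Matching Conjecture.

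We give a short self-contained proof, with the same bound on $n$. After shifting, it consists of an explicit map that is at most $s$-to-one and a single count on Katona's circle. It uses neither induction on $n$ and $k$ nor the K\H onig--Hall theorem.
\end{abstract}

\maketitle

\section{Introduction}

We write $[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$, and $\binom{X}{k}$ stands for the family of $k$-element subsets of $X$. Many extremal problems on subfamilies of $\binom{[n]}k$ are solved, or are expected to be solved, by one of the families
$$\aaa_{p,r}:=\Big\{A\in\binom{[n]}{k}:|A\cap[p]|\ge r\Big\}.$$
The oldest example is the theorem of Erd\H os, Ko and Rado \cite{EKR}: for large $n$, a family whose members pairwise share at least $t$ points is no larger than $\aaa_{t,t}$. Ahlswede and Khachatrian \cite{AK} showed that one of the families $\aaa_{t+2i,t+i}$ is optimal for every $n\ge 2k-t$. A second example is the Erd\H os Matching Conjecture.

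\begin{conj}[EMC \cite{E}]
If $n\ge(s+1)k$ and $\ff\subset\binom{[n]}k$ has no $s+1$ pairwise disjoint members, then $|\ff|\le\max\big\{|\aaa_{s,1}|,|\aaa_{(s+1)k-1,k}|\big\}$.
\end{conj}

Frankl \cite{F13} confirmed it for $n\ge(2s+1)k-s$, and Frankl and Kupavskii \cite{FK22} for $n\ge\frac53sk$ and large $s$. Recent preprints, based on much longer probabilistic arguments, prove it for $s\ge s_0(k)$ \cite{CSW} and for all $n$ above an absolute constant \cite{IKK}.

Frankl and Kupavskii \cite{FK} placed the two problems in a common framework.

\begin{defn}
A family is $U(s,q)$ if any $s$ of its members, not necessarily distinct, cover at most $q$ points.
\end{defn}

The two hypotheses above are $U(2,2k-t)$ and $U(s+1,(s+1)k-1)$. It is conjectured in \cite{FK} that some $\aaa_{p,r}$ is always a largest $U(s,q)$ family. The case $k=2$ is settled there, and the case $k=3$ was recently completed by Guo, Lu and Zhang \cite{GLZ}. This note concerns the main theorem of \cite{FK}, which treats all $k$.

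\subsection{Shifted families}
For $k$-sets $F$ and $F'$, write $F'\prec F$ if, for each $i$, the $i$-th smallest element of $F'$ is at most the $i$-th smallest element of $F$. A family $\ff$ is \emph{shifted} if $F'\prec F\in\ff$ implies $F'\in\ff$. The following reduction is standard (cf.\ \cite{F87}). We include its proof for completeness.

\begin{prop}\label{propshift}
For every $U(s,q)$ family in $\binom{[n]}k$ there is a shifted one of the same size.
\end{prop}

\begin{proof}
Given $i<j$, replace $j$ by $i$ in each member that contains $j$ but not $i$, unless the resulting set is already a member. Suppose that this enlarges the union of some $s$ members. Then their old union contains $j$ but not $i$, one of them has moved, and another one, $F$, has kept $j$. So $(F\setminus\{j\})\cup\{i\}$ was already a member, and using it in place of $F$ gives the enlarged union within the old family. Thus the operation preserves $U(s,q)$. Each change lowers the sum of all elements of all members, so repeating the operation ends in a shifted family.
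\end{proof}

\subsection{Results}
From now on, $k,s,p,r$ are integers with $1\le r\le k$ and $r\le p\le s+r-1$, and
$$q:=(k-r)(s+1)+p,\qquad f=f(s,p,r):=\frac{s(s+1)}{\binom pr}\sum_{j=0}^{r-1}s^{r-1-j}\binom pj .$$
Every member of $\aaa_{p,r}$ has at most $k-r$ points outside $[p]$, so $\aaa_{p,r}$ is $U(s+1,q)$.

\begin{thm}[Frankl and Kupavskii \cite{FK}]\label{thmmain}
If $n\ge p+1+(s+f)(k-r)$, then every $U(s+1,q)$ family $\ff\subset\binom{[n]}k$ satisfies $|\ff|\le|\aaa_{p,r}|$.
\end{thm}

For $r=1$ and $p=s$ we have $f=s+1$, and this is the result of \cite{F13} quoted above. We prove Theorem~\ref{thmmain} by comparing what a family gains outside $\aaa_{p,r}$ with what it loses inside.

\begin{thm}\label{thmcompare}
If $r<k$ and $n>q$, then every shifted $U(s+1,q)$ family $\ff\subset\binom{[n]}k$ satisfies
\begin{equation}\label{eqcompare}
\Big(\frac{n-p-1}{k-r}-s\Big)\,|\ff\setminus\aaa_{p,r}|\le f\cdot|\aaa_{p,r}\setminus\ff|.
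\end{equation}
\end{thm}

{\bf Remarks. } The only earlier proof of Theorem~\ref{thmmain} that we know is the original one. It splits $\ff$ into one family for each subset of $[p+1]$ and imports two theorems from \cite{F13}. The first is a shadow inequality, proved by induction. The second is a weighted inequality for nested families without a rainbow matching, proved with the K\H onig--Hall theorem. It is applied to $(p-r+1)\binom p{r-1}$ tuples of families, and the resulting estimates are combined by several double counts.

Our proof imports neither theorem. It compares both differences in \eqref{eqcompare} with one family $\G_0$ of $(k-r)$-sets. This removes the nested tuples and the double counts that combine them, and the formula for $f$ appears in a single line, \eqref{eqgain}. No rounding occurs, either. The weighted inequality is stated in \cite{FK} for an integer weight and is used with the weight $f$, which may be fractional: $f(4,3,1)=20/3$. The proof below covers such values directly.\vskip+0.1cm

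{\bf Ideas from earlier work. } The plan of measuring gains and losses against the sets whose $r$-th element is $p+1$ comes from \cite{F13,FK}. Lemma~\ref{lemdelete} is an instance of Frankl's shadow inequality \cite{F13}, and the arithmetic progressions in its proof are a familiar device \cite{F87,FK}. We prove the lemma by an explicit map, which for $s=1$ is the bracketing rule of Greene and Kleitman \cite{GK}. Lemma~\ref{lemcircle} uses Katona's circle \cite{K}. The idea of ranking the arcs and splitting the best ones into residue classes appears in the work of Frankl and Wang \cite[Section~2]{FW}, who make the classes as large as possible and apply the K\H onig--Hall theorem to each. We take classes of just $s+1$ arcs, and then one missing set per class is enough.\vskip+0.1cm

{\bf Sharpness. } Let $r=1$, $k=2$ and $\ff=\binom{[q]}2$. Then $|\ff\setminus\aaa_{p,1}|=\binom{s+1}2$ and $|\aaa_{p,1}\setminus\ff|=p(n-q)$, while $f=s(s+1)/p$. So for $r=1$ the constant $f$ in \eqref{eqcompare} is within a factor $2$ of the best possible.\vskip+0.1cm

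{\bf Structure of the paper. } Section~\ref{secproof} proves both theorems, and Section~\ref{secfinal} raises a question about $f$.

\section{Proof of Theorems~\ref{thmmain} and~\ref{thmcompare}}\label{secproof}

Let $\ff$ be as in Theorem~\ref{thmcompare}. Put $\aaa:=\aaa_{p,r}$, $\ell:=k-r\ge1$, $Y:=[p+2,n]$ and $N:=|Y|$. The condition $n>q$ says that $N\ge(s+1)\ell$. For $0\le i\le r$, let
$$\G_i:=\big\{F\cap Y:\ F\in\ff\setminus\aaa,\ |F\cap Y|=\ell+i\big\}.$$
We first bound $|\ff\setminus\aaa|$ from above in terms of $|\G_0|$.

\begin{lem}\label{lemdelete}
$|\G_i|\le s|\G_{i-1}|$ for $1\le i\le r$.
\end{lem}

\begin{proof}
Let $G=F\cap Y=\{a_1<\ldots<a_m\}$, where $F\in\ff\setminus\aaa$ and $m=\ell+i$. Deleting any element of $G$ gives a member of $\G_{i-1}$. To see this, replace that element in $F$ by the largest point of $[p+1]\setminus F$. The new set is in $\ff$ by shiftedness. It is not in $\aaa$, since it has at most $r$ points in $[p+1]$ and one of them is $p+1$.

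We now choose which element to delete. Put $a_0:=p+1$ and $b_j:=a_j-j(s+1)$ for $0\le j\le m$. Some $b_j$ is smaller than $b_0$. Otherwise, by shiftedness, $\ff$ would contain the $s+1$ sets
$$(F\setminus Y)\cup\{p+1+j(s+1)-h:\ j\in[m]\},\qquad 0\le h\le s,$$
which cover $k+sm\ge(s+1)\ell+r+s>q$ points. So $\mu:=\min_jb_j$ is first attained at an index $t\ge1$. Map $G$ to $G\setminus\{a_t\}$.

The sequence defined in the same way for $G\setminus\{a_t\}$ is
$$(c_0,\ldots,c_{m-1})=(b_0,\ \ldots,\ b_{t-1},\ b_{t+1}+s+1,\ \ldots,\ b_m+s+1).$$
All its terms exceed $\mu$. We have $c_{t-1}\le\mu+s$ because $a_{t-1}<a_t$, and all later terms exceed $\mu+s$. Hence, given $G\setminus\{a_t\}$, the number $\mu$ is one of the $s$ integers just below $\min_jc_j$. In turn, $\mu$ determines $t$, since $c_{t-1}$ is the last term not exceeding $\mu+s$, and so it determines $a_t=\mu+t(s+1)$. The map is therefore at most $s$-to-one.
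\end{proof}

If $F\in\ff\setminus\aaa$ has $j$ points in $[p]$, then $j\le r-1$, and $F\cap Y$ lies in $\G_{r-1-j}$ or in $\G_{r-j}$ according to whether or not $p+1\in F$. Since $|\G_i|\le s^i|\G_0|$, we obtain
\begin{equation}\label{eqgain}
|\ff\setminus\aaa|\le\sum_{j=0}^{r-1}\binom pj\big(s^{r-1-j}+s^{r-j}\big)|\G_0|=f\cdot\frac1s\binom pr|\G_0|.
\end{equation}

Next we bound $|\aaa\setminus\ff|$ from below. Define the \emph{weight} $w(G)$ of a set $G\in\binom Y\ell$ to be $s$ times the proportion of the sets $R\in\binom{[p]}r$ for which $R\cup G\notin\ff$.

\begin{cla}\label{claheavy}
Suppose that $G_0,\ldots,G_s\in\binom Y\ell$ are pairwise disjoint and exactly $x$ of them lie in $\G_0$. Then one of them lies outside $\G_0$ and has weight at least $x$.
\end{cla}

\begin{proof}
Number the sets so that those in $\G_0$ come first. Since $p+1-s\le r$, the sets
$$F_i:=[r-1]\cup\big\{\max(r,\,p+1-i)\big\}\cup G_i,\qquad 0\le i\le s,$$
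cover $p+1+(s+1)\ell=q+1$ points. Fix an $i$ with $F_i\notin\ff$. If we had $G_i=F\cap Y$ with $F\in\ff\setminus\aaa$, then the $r$-th element of $F$ would be $p+1$, so $F_i\prec F$, contrary to shiftedness. Thus $G_i\notin\G_0$, and $i\ge x$.

If $R\in\binom{[p]}r$ and $\max R>p-i$, then $F_i\prec R\cup G_i$, and so $R\cup G_i\notin\ff$. For $i>p-r$ this applies to every $R$, and $w(G_i)=s$. For $i\le p-r$, the proportion of the sets $R$ to which it does not apply is
$$\binom{p-i}r\Big/\binom pr=\prod_{j=0}^{r-1}\Big(1-\frac i{p-j}\Big)\le1-\frac i{p-r+1}\le1-\frac is.$$
In both cases $w(G_i)\ge i\ge x$.
\end{proof}

\begin{lem}\label{lemcircle}
$\sum_{G\in\binom Y\ell}w(G)\ge\big(\frac N\ell-s\big)|\G_0|$.
\end{lem}

\begin{proof}
Arrange $Y$ on a circle, and consider the $N$ \emph{arcs} formed by $\ell$ consecutive points. Suppose that $X$ of them lie in $\G_0$. Every $\ell$-subset of $Y$ is an arc in equally many arrangements, so it suffices to show that the arcs have total weight at least $(N/\ell-s)X$.

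List the arcs, starting with those in $\G_0$ and continuing with the others in order of nondecreasing weight. Select the first $(s+1)\ell$ arcs of the list. Number the selected arcs clockwise by their starting points, and split them into $\ell$ classes according to the residue of this number modulo $\ell$. Within a class, cyclically consecutive starting points are at least $\ell$ steps apart. So each class consists of $s+1$ pairwise disjoint arcs.

Claim~\ref{claheavy} supplies an arc outside $\G_0$ in each class. In particular, the selection reached past the arcs in $\G_0$ and includes all $X$ of them. Hence the $\ell$ supplied arcs have total weight at least $X$. One of them has weight at least $X/\ell$, and then so does every unselected arc, as it comes later in the list. The total weight is therefore at least
\[X+\big(N-(s+1)\ell\big)\frac X\ell=\Big(\frac N\ell-s\Big)X.\qedhere\]
\end{proof}

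The sets $R\cup G$ with $R\in\binom{[p]}r$ and $G\in\binom Y\ell$ are distinct members of $\aaa$. Consequently,
\begin{equation}\label{eqloss}
|\aaa\setminus\ff|\ge\frac1s\binom pr\sum_{G\in\binom Y\ell}w(G)\ge\Big(\frac N\ell-s\Big)\cdot\frac1s\binom pr|\G_0|.
\end{equation}
Together, \eqref{eqgain} and \eqref{eqloss} prove Theorem~\ref{thmcompare}.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Proposition~\ref{propshift}, we may take $\ff$ shifted. Suppose first that $r<k$. The hypothesis on $n$ reads $\frac{n-p-1}{k-r}-s\ge f$. The term $j=r-1$ in the definition of $f$ gives $f\ge\frac{s(s+1)r}{p-r+1}>1$, so $n>q$. Now \eqref{eqcompare} yields $|\ff\setminus\aaa|\le|\aaa\setminus\ff|$, that is, $|\ff|\le|\aaa|$.

If $r=k$, then $\ff\subset\aaa=\binom{[p]}k$. Otherwise, by shiftedness, $\ff$ would contain $[k-1]\cup\{y\}$ for every $y\in[k,p+1]$. These are at most $s+1$ sets, and they cover $p+1=q+1$ points.
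\end{proof}

\section{Final remarks}\label{secfinal}

We have kept the range of $n$ from \cite{FK}, and for large $r$ it can be far from optimal. For $s=1$ and $p=r=t$, Theorem~\ref{thmmain} concerns $t$-intersecting families and has $f=2(2^t-1)$. The exact threshold $n\ge(t+1)(k-t+1)$, due to Frankl \cite{F78} and Wilson \cite{W}, corresponds to the value $t$ in place of $f$. Inequality \eqref{eqloss} is an equality for $k=r+1$ and $\ff=\binom{[q]}k$, and the exponential factor enters only through \eqref{eqgain}. This leads to the following question.

\begin{prb}
Given $s,p,r$, what is the smallest constant that can replace $f$ in \eqref{eqcompare} for all $k>r$ and $n>q$?
\end{prb}

\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede and L.H. Khachatrian, \textit{The complete intersection theorem for systems of finite sets}, European J. Combin. 18 (1997), 125--136.

\bibitem{CSW} C. Chi, S. Sun and Y. Wang, \textit{A proof of the Erd\H os Matching Conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables}, arXiv:2610.16203.

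\bibitem{E} P. Erd\H os, \textit{A problem on independent $r$-tuples}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 8 (1965), 93--95.

\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, \textit{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) 12 (1961), 313--320.

\bibitem{F78} P. Frankl, \textit{The Erd\H os--Ko--Rado theorem is true for $n=ckt$}, Combinatorics (Keszthely, 1976), Vol.~I, Colloq. Math. Soc. J\'anos Bolyai 18, North-Holland, 1978, 365--375.

\bibitem{F87} P. Frankl, \textit{The shifting technique in extremal set theory}, Surveys in Combinatorics 1987, London Math. Soc. Lecture Note Ser. 123, Cambridge University Press, 1987, 81--110.

\bibitem{F13} P. Frankl, \textit{Improved bounds for Erd\H os' Matching Conjecture}, J. Combin. Theory Ser. A 120 (2013), 1068--1072.

\bibitem{FK} P. Frankl and A. Kupavskii, \textit{Beyond the Erd\H os Matching Conjecture}, European J. Combin. 95 (2021), 103338; arXiv:1901.09278. Our comments refer to the arXiv text.

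\bibitem{FK22} P. Frankl and A. Kupavskii, \textit{The Erd\H os Matching Conjecture and concentration inequalities}, J. Combin. Theory Ser. B 157 (2022), 366--400.

\bibitem{FW} P. Frankl and J. Wang, \textit{On the sum of sizes of overlapping families}, arXiv:2105.00481.

\bibitem{GK} C. Greene and D.J. Kleitman, \textit{Strong versions of Sperner's theorem}, J. Combin. Theory Ser. A 20 (1976), 80--88.

\bibitem{GLZ} M. Guo, H. Lu and X. Zhang, \textit{On three-uniform families with bounded edge unions}, arXiv:2612.32984.

\bibitem{IKK} E. Iarovikova, M. Koshelev, A. Kupavskii, F. Noskov, Y. Shubin, G. Sokolov, N. Terekhov and A. Tian, \textit{The Erd\H os matching conjecture for large $n$}, arXiv:2612.23446.

\bibitem{K} G.O.H. Katona, \textit{A simple proof of the Erd\H os--Chao Ko--Rado theorem}, J. Combin. Theory Ser. B 13 (1972), 183--184.

\bibitem{W} R.M. Wilson, \textit{The exact bound in the Erd\H os--Ko--Rado theorem}, Combinatorica 4 (1984), 247--257.

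\end{thebibliography}
\end{document}
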